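\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsmath, amssymb}
\newtheorem{dfs}{Definition}[section]
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{props}[dfs]{Proposition}
\newtheorem{cors}[dfs]{Corollary}
\newtheorem{rems}[dfs]{Remark}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}

\title{General position and slow dimension growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toms's theorem that tensoring with the Jiang-Su algebra does not change the Cuntz semigroup of a unital simple separable infinite-dimensional ASH algebra with slow dimension growth.  Earlier proofs rest on a comparison theorem and a cancellation theorem for recursive subhomogeneous algebras.  We obtain both from one dimension count and the Baire category theorem, with no use of vector bundles.  The remaining ingredient is a recent rank approximation argument of Thiel, which we include.
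\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Call a C$^*$-algebra {\it subhomogeneous} when its irreducible representations have bounded finite dimension, and {\it approximately subhomogeneous (ASH)} when it is an inductive limit of such algebras.  AF algebras, irrational rotation algebras and the Jiang-Su algebra $\Z$ (\cite{JS}) are examples.  A unital separable ASH algebra can be assembled from matrix-valued functions on compact spaces (\cite{NW}).  It has {\it slow dimension growth} if the dimensions of the spaces can be made negligible relative to the sizes of the matrices (Definition \ref{sdg}).

This article concerns the Cuntz semigroup $W(A)$ of such an algebra.  As in \cite{To2}, its elements are classes of countably generated Hilbert modules, or equivalently of positive elements of $A \otimes \K$; today it is usually written $\mathrm{Cu}(A)$.  Its importance for classification comes from the next result.

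\begin{thms}[Winter, \cite{Wi}]\label{locfin}
Suppose that $A$ is unital, simple, separable, infinite-dimensional and of locally finite nuclear dimension, and that $W(A) \cong W(A \otimes \Z)$.  Then $A \cong A \otimes \Z$.
\end{thms}

\noindent
Our purpose is to give a simpler proof of the main theorem of \cite{To2}.

\begin{thms}[Toms, \cite{To2}]\label{waz}
Suppose that $A$ is a unital simple separable infinite-dimensional ASH algebra with slow dimension growth.  Then $a \mapsto a \otimes 1_\Z$ induces an isomorphism of ordered semigroups $W(A) \cong W(A \otimes \Z)$.
\end{thms}

\noindent
The assumption of infinite dimension is tacit in \cite{To2}.  It excludes only the algebras $\M_n$, for which the conclusion is false.  Together the two theorems give the following corollary, on which the classification theorem of \cite{To2} is based.

\begin{cors}\label{zstab}
Every algebra $A$ as in Theorem \ref{waz} satisfies $A \cong A \otimes \Z$.
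\end{cors}

Three properties of $A$ go into Theorem \ref{waz}.
\begin{itemize}
\item[$\bullet$] {\it Strict comparison.}  This is \cite[Theorem 1.1]{To1}.  Its proof approximates positive elements by well supported ones, derives a relative comparison theorem from the stability theory of vector bundles, and then inducts along a recursive subhomogeneous decomposition.  (See also \cite{RT} for the commutative case.)
\item[$\bullet$] {\it Cancellation of projections.}  This is due to Phillips, and also rests on relative stability theorems for vector bundles (\cite[Proposition 4.3]{P1}, \cite[Theorem 0.1]{P2}).
\item[$\bullet$] {\it Density of ranks.}  This was proved in \cite{To2} using homotopies subject to rank constraints.  Thiel has since found a very short argument which needs no ASH structure (\cite[Section 2]{Th}).
\end{itemize}
The shortest earlier proof known to us combines Thiel's argument with the theorems of Toms and Phillips just quoted, and nearly all of its length lies in those two theorems.  The recent results that deduce $\Z$-stability from strict comparison (\cite{O}, \cite{Th}) do not avoid the first of them.

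What is new here is a single elementary proof of both comparison and cancellation.  It starts from a question about the building blocks of $A$:

\begin{quote}
If $a$ and $b$ are positive, and the rank of $b$ is everywhere well above that of $a$, is there an element $z$ such that $bza$ has everywhere the same rank as $a$?
\end{quote}

\noindent
We show that a generic $z$ will do, as will a generic path of such elements (Section \ref{paths}).  One such $z$ gives comparison, and a path gives cancellation.  Baire's theorem lets us treat the sets on which the ranks are constant independently of one another.  We therefore never have to regularize $a$ and $b$, or to match choices where the ranks jump or where the building block is glued together.

Section \ref{main} contains the rest of the proof.  All three properties above are proved there, and nothing is quoted from \cite{To1}, \cite{To2}, \cite{P2} or \cite{Th} without proof.  We assume only standard facts about Cuntz comparison, covering dimension and $\Z$, together with Glimm's lemma.

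Several ideas are borrowed.  Lemma \ref{genpos} is classical, and the combination of general position with Baire's theorem goes back to the embedding theorem of dimension theory (\cite{HW}).  The closest uses of it that we know concern eigenvalue multiplicities: Robert applies Baire's theorem over $\sigma$-compact sets defined by rank conditions in dimension at most two (\cite[Proposition 2.2]{R}), and Kessinger and Toms apply general position inductively in recursive subhomogeneous algebras (\cite{KT}).  Lemma \ref{ranks} and its proof are Thiel's.  The final identification of the two semigroups is a direct version of arguments from \cite{PT}, \cite{BPT}, \cite{BT} and \cite{GJS}.

\section{Rank-preserving paths}\label{paths}

Our goal in this section is Proposition \ref{generic}, which answers the question above.  We write $\dim$ for covering dimension and $\M_{s \times r}$ for the complex matrices with $s$ rows and $r$ columns.

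\begin{lms}\label{genpos}
Let $K$ be a nonempty compact metric space, and let $r,s \geq 1$ be integers with $\dim(K) \leq 2(s-r)+1$.  It follows that the functions which have rank $r$ at every point form a dense open subset of $\Cont(K,\M_{s \times r})$.
\end{lms}

\begin{proof}
Let $\Sigma \subseteq \M_{s \times r}$ be the set of matrices of rank less than $r$.  It is closed and $K$ is compact, which gives openness.  A matrix lies in $\Sigma$ exactly when one of its columns is a linear combination of the other $r-1$.  Taking those columns and the coefficients as parameters, we see that $\Sigma$ is a union of $r$ polynomial images of $\mathbb{C}^{(s+1)(r-1)}$.

Let $f \in \Cont(K,\M_{s \times r})$ and $\epsilon>0$ be given, and put $d = \dim(K)$.  Cover $K$ by finitely many nonempty open sets $U_i$, on each of which $f$ varies by less than $\epsilon$, so that no point lies in more than $d+1$ of them.  Choose $x_i \in U_i$ and a subordinate partition of unity $(\theta_i)$, and set $f' = \sum_i \theta_i f(x_i)$.  Then $\|f-f'\| \leq \epsilon$, and $f'$ takes its values in a finite union $P$ of real affine subspaces of dimension at most $d$.  The set of differences $P - \Sigma$ is a finite union of polynomial images of real vector spaces of dimension at most
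\[
d + 2(s+1)(r-1) = 2sr + d - 2(s-r+1) < 2sr,
\]
so it has Lebesgue measure zero in $\M_{s \times r}$.  Choose $w \notin P-\Sigma$ with $\|w\|<\epsilon$.  The function $f'-w$ avoids $\Sigma$ and is within $2\epsilon$ of $f$.
\end{proof}

\begin{props}\label{generic}
Let $R$ be a C$^*$-algebra, and let $\pi_j:R \to \M_{n_j}(\Cont(K_j))$ be a countable family of surjective $*$-homomorphisms, with each $K_j$ a compact metric space.  For $c \in R$ and $x \in K_j$ write $c(x) = \pi_j(c)(x)$.  Suppose that $a,b \in R_+$ satisfy
\[
\rank(a(x)) + \tfrac12 \dim(K_j) \leq \rank(b(x)), \quad \forall j, \ \forall x \in K_j.
\]
It follows that any $z_0,z_1 \in R$ are joined by a continuous path $(z_t)_{t \in [0,1]}$ in $R$ such that
\begin{equation}\label{kernel}
\ker\big((bz_ta)(x)\big) = \ker(a(x)), \quad \forall t \in (0,1),
\end{equation}
for every $j$ and every $x \in K_j$.
\end{props}

\begin{proof}
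We look for a path $z_t = (1-t)z_0 + tz_1 + y(t)$, with $y$ in the Banach space $E = \Cont_0((0,1),R)$.  The inclusion $\supseteq$ in (\ref{kernel}) is automatic, so we need only arrange that $(bz_ta)(x)$ has rank at least $\rank(a(x))$ whenever $a(x) \neq 0$.

Fix $j$ and nonempty sets $I,J \subseteq \{1,\ldots,n_j\}$, of cardinalities $r$ and $s$.  Let $a_I(x)$ be the matrix formed by the columns of $a(x)$ indexed by $I$, and define $b_J(x)$ likewise.  Let $S = S(j,I,J)$ be the set of $x \in K_j$ at which the columns of $a_I(x)$ and of $b_J(x)$ are bases for the ranges of $a(x)$ and of $b(x)$, respectively.  Each $x$ with $a(x) \neq 0$ belongs to one of these sets.  Linear independence is an open condition, while $\rank(a(x)) \leq r$ and $\rank(b(x)) \leq s$ are closed conditions.  Hence $S$ is $\sigma$-compact, and we may write $(0,1) \times S$ as a countable union of nonempty compact sets $L$.  Each of them satisfies
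\[
\dim(L) \leq \dim(K_j)+1 \leq 2(s-r)+1.
\]

For each such $L$, consider the continuous affine map
\[
\Phi_L:E \to \Cont(L,\M_{s \times r}), \qquad \Phi_L(y)(t,x) = b_J(x)^* \, z_t(x) \, a_I(x).
\]
Since $b = b^*$, the right-hand side is the $J \times I$ submatrix of $(bz_ta)(x)$.  We claim that $\Phi_L$ is onto.  Its linear part is the composite of two maps.  The first is the $*$-homomorphism $E \to \M_{n_j}(\Cont(L))$ given by $\mathrm{id} \otimes \pi_j$ and restriction to $L$, which is onto.  The second is $F \mapsto b_J^* F a_I$, which has the right inverse
\[
G \mapsto b_J(b_J^*b_J)^{-1} \, G \, (a_I^*a_I)^{-1}a_I^*.
\]
This proves the claim, and so $\Phi_L$ is open by the open mapping theorem.

Lemma \ref{genpos} now shows that the $y$ for which $\Phi_L(y)$ has rank $r$ throughout $L$ form a dense open subset of $E$.  There are countably many choices of $(j,I,J,L)$, so by Baire's theorem some $y$ lies in all of these subsets.  The corresponding path satisfies (\ref{kernel}).
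\end{proof}

\section{Proof of Theorem \ref{waz}}\label{main}

We begin with the building blocks, which were introduced in \cite{P1}.  A {\it recursive subhomogeneous (RSH) algebra} is the last term $R = R_l$ of a finite sequence
\[
R_0 = \M_{n_0}(\Cont(X_0)), \qquad
R_k = \{ (c,f) \in R_{k-1} \oplus \M_{n_k}(\Cont(X_k)) \ | \ \psi_k(c) = f|_{Y_k} \}.
\]
Here the {\it base spaces} $X_k$ are compact Hausdorff, $Y_k \subseteq X_k$ is closed and possibly empty, and $\psi_k:R_{k-1} \to \M_{n_k}(\Cont(Y_k))$ is a unital $*$-homomorphism.  Put $Y_0 = \emptyset$ and $X = \bigsqcup_k X_k$.  For $x \in X_k$ put $n(x) = n_k$ and $d(x) = \dim(X_k)$.  We regard $R$ as a unital subalgebra of $\bigoplus_k \M_{n_k}(\Cont(X_k))$, so that its elements are functions on the {\it total space} $X$.  Note that $\M_m(R)$ is RSH with the same base spaces.

By Tietze's theorem $R_k \to R_{k-1}$ is onto, and its kernel is $\M_{n_k}(\Cont_0(X_k \backslash Y_k))$.  This has two immediate consequences:
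\begin{enumerate}
\item[(R1)] for compact $K \subseteq X_k \backslash Y_k$, the restriction map $R \to \M_{n_k}(\Cont(K))$ is onto;
\item[(R2)] every irreducible representation of $R$ is equivalent to evaluation at a point of some $X_k \backslash Y_k$, so evaluation at any point of $X$ is equivalent to a direct sum of these.
\end{enumerate}

\begin{dfs}[\cite{To2}]\label{sdg}
A unital ASH algebra has slow dimension growth if it is the limit of a sequence $(A_i,\phi_i)$ of RSH algebras and unital $*$-homomorphisms whose total spaces $X^{(i)}$ satisfy
\[
\lim_{i \to \infty} \ \max_{x \in X^{(i)}} \frac{d(x)}{n(x)} = 0.
\]
\end{dfs}

\noindent
We write $\phi_{ij}:A_i \to A_j$ and $\phi_{i\infty}:A_i \to A$ for the canonical maps and for their matrix amplifications.  They need not be injective.

\begin{rems}\label{metric} {\rm
If $A$ is separable, then we may and shall take all base spaces to be metrizable.  Indeed, by Marde\v{s}i\'{c}'s theorem (\cite{M}), countably many continuous matrix-valued functions on a compact Hausdorff space factor through a metrizable quotient of no larger dimension.  It follows by induction on $l$ that a countable subset $D$ of $R_l$ lies in a unital RSH subalgebra with the same matrix sizes and with metrizable base spaces of no larger dimensions.  To see this, choose such a subalgebra $R' \subseteq R_{l-1}$ containing the first coordinates of $D$.  Factor the second coordinates of $D$, together with extensions to $X_l$ of a dense sequence in $\psi_l(R')$, through a quotient $X_l'$ as above.  Then attach $\M_{n_l}(\Cont(X_l'))$ to $R'$ along the image of $Y_l$.  Applying this to $A_1,A_2,\ldots$ in turn gives subalgebras $A_i'$ with $\phi_i(A_i') \subseteq A_{i+1}'$ whose images have dense union in $A$.}
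\end{rems}

Next we fix notation for Cuntz comparison in a unital C$^*$-algebra $A$.  For $a,b \in (A \otimes \K)_+$, write $a \precsim b$ if $a$ is a norm limit of elements $v^*bv$, and $a \sim b$ if $a \precsim b \precsim a$.  The classes $\langle a \rangle$ form the ordered semigroup $W(A)$.  Murray-von Neumann equivalence of projections is written $\approx$, and its classes form the semigroup $V(A)$.  We use these standard facts (\cite{Ro1}, \cite[Lemma 2.2]{KR}, \cite{CEI}):
\begin{enumerate}
\item[(C1)] $a \precsim b$ if and only if $(a-\epsilon)_+ \precsim b$ for all $\epsilon>0$, if and only if for each $\epsilon>0$ there is $\delta>0$ with $(a-\epsilon)_+ \precsim (b-\delta)_+$;
\item[(C2)] if $\|a-b\|<\epsilon$, then $(a-\epsilon)_+ = v^*bv$ for some $v$;
\item[(C3)] for projections, $p \precsim q$ if and only if $q \approx p \oplus p'$ for some projection $p'$;
\item[(C4)] increasing sequences in $W(A)$ have suprema, and the maps induced by $*$-homomorphisms preserve them.
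\end{enumerate}
Tracial states $\tau \in \T(A)$ are extended to $(A \otimes \K)_+$ and to $\M_m(A)$ using the unnormalized trace $\Tr$.  For $\epsilon>0$ set
\[
g_\epsilon(t) = \min\{1,(t-\epsilon)_+/\epsilon\}.
\]
As $\epsilon \downarrow 0$, the number $\tau(g_\epsilon(a))$ increases to the rank $d_\tau(a)$, which is additive and order preserving on $W(A)$.  Moreover,
\begin{equation}\label{sandwich}
d_\tau((a-2\epsilon)_+) \leq \tau(g_\epsilon(a)) \leq d_\tau((a-\epsilon)_+).
\end{equation}
Taking $b$ in some $\M_m(A)$ in (C2) and putting $w = b^{1/2}v$, we get $w^*w = (a-\epsilon)_+$ and $ww^* \in \M_m(A)$.  This yields one more fact:
\begin{enumerate}
\item[(C5)] $(a-\epsilon)_+$ is Cuntz equivalent to a matrix over $A$, and there is $c \in A_+$ with $\tau(g_\epsilon(a)) = \tau(c)$ for all $\tau \in \T(A)$.
\end{enumerate}
(For $c$ take the sum of the diagonal entries of $\min\{1,ww^*/\epsilon\}$.)  In particular, $\tau \mapsto \tau(g_\epsilon(a))$ is finite and continuous.

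The two statements in the next theorem are known from \cite{To1} and \cite{P1}, respectively.  We read both of them off Proposition \ref{generic}.

\begin{thms}\label{rsh}
Let $R$ be an RSH algebra with metrizable total space $X$.
\begin{enumerate}
\item[(i)] If $a,b \in R_+$ and $\rank(a(x)) + d(x)/2 \leq \rank(b(x))$ for all $x \in X$, then $a \precsim b$.
\item[(ii)] If $p,q,e \in R$ are projections, $p \oplus e \approx q \oplus e$, and $\rank(p(x)) \geq d(x)/2$ for all $x \in X$, then $p \approx q$.
\end{enumerate}
\end{thms}

\begin{proof}
Write each $X_k \backslash Y_k$ as a countable union of compact sets.  By (R1), Proposition \ref{generic} applies to the corresponding restriction maps and to any pair $a,b$ as in (i).  By (R2), the resulting path satisfies (\ref{kernel}) at every $x \in X$.

(i) Choose $w = bza$ with $\ker(w(x)) = \ker(a(x))$ for all $x \in X$, and put $c = w^*w$.  Then $c \precsim b^2 \sim b$.  As $\eta \downarrow 0$, the matrix $\eta(c(x)+\eta)^{-1}$ decreases to the projection onto $\ker(a(x))$.  Therefore
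\[
a^2 - a(c+\eta)^{-1/2} \, c \, (c+\eta)^{-1/2}a = a \, \eta(c+\eta)^{-1} a
\]
decreases to zero at each point of $X$.  Dini's theorem, applied to the pointwise norms, shows that it tends to zero in $R$.  Thus $a \sim a^2 \precsim c \precsim b$.

(ii) Work in $\M_2(R)$ with $a = 0 \oplus e$ and $b = p \oplus e$, which satisfy the rank condition of (i).  Choose $u$ with $u^*u = q \oplus e$ and $uu^* = b$.  Join $z_0 = 1$ to $z_1 = u$ by a path satisfying (\ref{kernel}), and set $w_t = bz_ta$.  As $w_0 = a$ and $w_1 = ua$, we have $\ker(w_t(x)) = \ker(a(x))$ for all $t \in [0,1]$ and $x \in X$.  Hence $w_t^*w_t + 1 - a$ is invertible at each point of $X$, and so in $\M_2(R)$.  Now
\[
P_t = w_t(w_t^*w_t + 1-a)^{-1}w_t^*
\]
is the range projection of $w_t$.  It depends continuously on $t$ and lies under $b$.  The projections $b - P_0 = p \oplus 0$ and $b-P_1 = u(q \oplus 0)u^*$ are therefore homotopic, whence $p \approx q$.
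\end{proof}

Slow dimension growth enters only through the following compactness argument.  Note first that $\T(A) = \varprojlim \T(A_i)$ is nonempty.

\begin{lms}\label{stage}
Let $A = \lim_i (A_i,\phi_i)$ be as in Definition \ref{sdg}.  Let $c \in \M_m(A_i)$ be self-adjoint, with $\tau(\phi_{i\infty}(c))>0$ for all $\tau \in \T(A)$.  It follows that for all large $j$,
\[
\Tr(\phi_{ij}(c)(x)) \geq d(x)/2, \quad \forall x \in X^{(j)}.
\]
\end{lms}

\begin{proof}
Choose $\gamma>0$ with $\tau(\phi_{i\infty}(c))>\gamma$ on $\T(A)$.  The compact sets
\[
\{ \tau \in \T(A_j) \ | \ \tau(\phi_{ij}(c)) \leq \gamma \}, \quad j \geq i,
\]
form an inverse system with empty limit, so they are eventually empty.  For large $j$ we therefore have $\Tr(\phi_{ij}(c)(x)) > \gamma n(x) \geq d(x)/2$ on $X^{(j)}$.
\end{proof}

\begin{thms}\label{limit}
Suppose that the unital simple separable ASH algebra $A$ has slow dimension growth.
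\begin{enumerate}
\item[(i)] (Strict comparison.) If $a,b \in (A \otimes \K)_+$ and $d_\tau(a)<d_\tau(b)$ for all $\tau \in \T(A)$, then $a \precsim b$.
\item[(ii)] (Cancellation.) The map $V(A) \to \mathrm{K}_0(A)$ is injective.
\end{enumerate}
\end{thms}

\begin{proof}
(i) Let $\epsilon>0$.  By compactness of $\T(A)$ there is $\eta>0$ such that
\begin{equation}\label{gap}
\tau(g_\epsilon(a)) < \tau(g_\eta(b)), \quad \forall \tau \in \T(A).
\end{equation}
By (\ref{sandwich}), the pair $(a-2\epsilon)_+$, $(b-\eta)_+$ again satisfies the hypothesis of (i).  In view of (C1) and (C5), it is therefore enough to treat the case $a,b \in \M_m(A)$.

In that case, with $\epsilon$ and $\eta$ as in (\ref{gap}), choose $a',b' \in \M_m(A_i)_+$ whose images $\bar{a},\bar{b}$ in $\M_m(A)$ satisfy $\|a-\bar{a}\|<\epsilon$ and $\|b-\bar{b}\|<\eta$, and are so close to $a,b$ that (\ref{gap}) holds for them too.  Apply Lemma \ref{stage} to $g_\eta(b')-g_\epsilon(a')$.  After moving $a'$ and $b'$ to a later stage, we have at every point $x$
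\begin{align*}
\rank((a'-2\epsilon)_+(x)) + d(x)/2 & \leq \Tr(g_\epsilon(a')(x)) + d(x)/2 \\
& \leq \Tr(g_\eta(b')(x)) \ \leq \ \rank((b'-\eta)_+(x)).
\end{align*}
Theorem \ref{rsh} (i) and (C2) give
\[
(a-3\epsilon)_+ \precsim (\bar{a}-2\epsilon)_+ \precsim (\bar{b}-\eta)_+ \precsim b.
\]
Since $\epsilon$ was arbitrary, $a \precsim b$.

(ii) Suppose that $p \oplus e \approx q \oplus e$.  Traces on $A$ are faithful by simplicity.  So either $p=q=0$, or $\tau(p)>0$ for all $\tau \in \T(A)$.  In the second case, since $V(A) = \varinjlim V(A_i)$, we may assume that $p,q,e$ are the images of projections $p',q',e' \in \M_m(A_i)$ with $p' \oplus e' \approx q' \oplus e'$.  Lemma \ref{stage} with $c = p'$ shows that Theorem \ref{rsh} (ii) applies at a later stage.  Hence $p \approx q$.
\end{proof}

The last ingredient is taken, with its proof, from \cite[Section 2]{Th}.

\begin{lms}[Thiel]\label{ranks}
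Let $A$ be unital, simple and infinite-dimensional, and let $c \in A_+$ and $\epsilon>0$ be given.  It follows that there is a positive matrix $a$ over $A$ such that
\[
\tau(c) - \epsilon < d_\tau(a) \leq \tau(c), \quad \forall \tau \in \T(A).
\]
\end{lms}

\begin{proof}
Choose $N>1/\epsilon$.  As $A$ has an infinite-dimensional irreducible representation, Glimm's lemma provides a nonzero $*$-homomorphism $\Cont_0((0,1]) \otimes \M_N \to A$ (\cite[Proposition 3.10]{RR}).  So $A$ contains $N$ nonzero positive elements which are mutually orthogonal and Cuntz equivalent.  If $e$ is one of them, then $d_\tau(e)<\epsilon$ for all $\tau$.  Use simplicity to write $1$ as a finite sum $\sum_k y_k^*ey_k$, and put
\[
h = \sum_k e^{1/2}y_k \, c \, y_k^*e^{1/2}.
\]
Then $\tau(h) = \tau(c)$, and $d_\tau(h) \leq d_\tau(e) < \epsilon$ because $h \in \overline{eAe}$.  Choose an integer $m > \|h\|$ and set $a = \bigoplus_{j=1}^m (h-j)_+$.  For $t \in [0,m]$ we have
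\[
t - \chi_{(0,\infty)}(t) \leq \sum_{j=1}^m \chi_{(j,\infty)}(t) \leq t.
\]
Integrating against the spectral measure of $h$ under $\tau$ gives $\tau(h) - d_\tau(h) \leq d_\tau(a) \leq \tau(h)$.
\end{proof}

We turn to the main results.  From \cite{JS} we need the following: $\Z$ is unital and simple, it has a unique tracial state $\tau_\Z$, the inclusion $\mathbb{C} \to \Z$ is a KK-equivalence, and $\Z$ is a unital inductive limit of a sequence of algebras
\[
\mathrm{I}_{p,q} = \{ f \in \Cont([0,1],\M_p \otimes \M_q) \ | \ f(0) \in \M_p \otimes 1, \ f(1) \in 1 \otimes \M_q \}
\]
with $(p,q) = (p_i,q_i)$ and $p_iq_i \to \infty$.

\begin{proof} {\it (Theorem \ref{waz})}
Put $B = A \otimes \Z$ and $\iota(a) = a \otimes 1_\Z$.  Then $B$ is unital, simple and separable, and $\iota$ induces an isomorphism on $\mathrm{K}_0$.  The tracial states of $B$ are the $\tau \otimes \tau_\Z$ with $\tau \in \T(A)$.  We identify $\T(B)$ with $\T(A)$ in this way, so that $d_\tau(\iota(a)) = d_\tau(a)$.

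The algebra $B = \lim_i A_i \otimes \mathrm{I}_{p_i,q_i}$ also has slow dimension growth.  Indeed, if $R$ is RSH, then so is $R \otimes \mathrm{I}_{p,q}$: start from $\M_p(R) \oplus \M_q(R)$ and, for $k=0,\ldots,l$, attach $\M_{n_kpq}(\Cont([0,1] \times X_k))$ along $(\{0,1\} \times X_k) \cup ([0,1] \times Y_k)$.  The new blocks have ratio $d(x)/n(x)$ at most $(\dim(X_k)+1)/(n_kpq)$.  Thus Theorem \ref{limit} applies to both $A$ and $B$.  (For $B$ one could quote \cite{Ro2} instead.)

Call a positive element {\it soft} if $0$ is an accumulation point of its spectrum.  An element which is not soft is Cuntz equivalent to a projection.  If $a$ is soft, over $A$ or over $B$, then its spectrum meets every interval $(0,\epsilon)$.  Since traces are faithful and $d_\tau((a-\epsilon)_+)$ is finite, this gives
\begin{equation}\label{soft}
d_\tau((a-\epsilon)_+) < d_\tau(a), \quad \forall \epsilon>0, \ \forall \tau \in \T(A).
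\end{equation}
The map $W(\iota)$ is additive and order preserving.  We must show that it reflects the order and is onto.

\vspace{2mm}
\noindent
{\bf Step I: projections.}  The map $V(\iota)$ is injective, by cancellation in $A$ and injectivity on $\mathrm{K}_0$.  Let $q$ be a nonzero projection over $B$, and write $[q] = [\iota(p)]-[\iota(e)]$ in $\mathrm{K}_0(B)$ with $p,e$ projections over $A$.  Then $\tau(e)<\tau(p)$ for all $\tau$, so $p \approx e \oplus p'$ for some $p'$ by strict comparison.  Cancellation in $B$ gives $q \approx \iota(p')$.  Hence $V(\iota)$ is an isomorphism, and by (C3) it reflects $\precsim$.

\vspace{2mm}
\noindent
{\bf Step II: the order.}  Suppose that $\iota(a) \precsim \iota(b)$.  If neither $a$ nor $b$ is soft, then $a \precsim b$ by Step I.  Otherwise, let $\epsilon>0$.  If $a$ is soft, then
\[
d_\tau((a-\epsilon)_+) < d_\tau(a) \leq d_\tau(b), \quad \forall \tau \in \T(A).
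\]
If $b$ is soft, then (C1), applied in $B$, gives $\delta>0$ such that
\[
d_\tau((a-\epsilon)_+) \leq d_\tau((b-\delta)_+) < d_\tau(b), \quad \forall \tau \in \T(A).
\]
In either case $(a-\epsilon)_+ \precsim b$ by strict comparison in $A$, and so $a \precsim b$.

\vspace{2mm}
\noindent
{\bf Step III: surjectivity.}  By Step I we need only consider a soft element $b \in (B \otimes \K)_+$, which we may take of norm one.  The functions
\[
f_j(\tau) = (1-1/j) \, \tau(g_{1/j}(b)), \quad j \geq 2,
\]
are continuous and increase strictly to $d_\tau(b)$ at each $\tau$.  Applying (C5) in $B$ and then the slice map $\mathrm{id} \otimes \tau_\Z$, we find $c_j \in A_+$ with $f_j(\tau) = \tau(c_j)$.  Lemma \ref{ranks}, with $c = c_{j+1}$ and $\epsilon = \min(f_{j+1}-f_j)$, gives a positive matrix $a_j$ over $A$ such that
\[
f_j(\tau) < d_\tau(a_j) \leq f_{j+1}(\tau), \quad \forall \tau \in \T(A).
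\]
Strict comparison in $A$ and in $B$ shows that $a_j \precsim a_{j+1}$ and $\iota(a_j) \precsim b$.  By (C4) there is $a \in (A \otimes \K)_+$ with $\langle a \rangle = \sup_j \langle a_j \rangle$, and it satisfies $\iota(a) \precsim b$.  Conversely, for $\epsilon>0$ and $\tau \in \T(A)$, (\ref{soft}) gives
\[
d_\tau((b-\epsilon)_+) < d_\tau(b) = \sup_j d_\tau(a_j) \leq d_\tau(\iota(a)).
\]
So $b \precsim \iota(a)$ by strict comparison in $B$ and (C1).  Thus $\langle b \rangle = \langle \iota(a) \rangle$.
\end{proof}

\begin{proof} {\it (Corollary \ref{zstab})}
Separable ASH algebras have locally finite nuclear dimension (\cite{NW}), so Theorem \ref{waz} allows us to apply Theorem \ref{locfin}.
\end{proof}

\begin{rems} {\rm
Theorem \ref{waz} also holds for the semigroup built from $\bigcup_m \M_m(A)_+$ alone.  In a unital simple stably finite C$^*$-algebra with strict comparison, the classes of positive matrices form a hereditary subset of $W(A)$ (\cite[Theorem 4.4.1]{BRTTW}).  They are therefore exactly the classes below some multiple of $\langle 1 \rangle$, and $W(\iota)$ restricts to an isomorphism between these subsemigroups for $A$ and $A \otimes \Z$.}
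\end{rems}

\end{document}
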